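\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{booktabs}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title[Ear sieves for survivable networks]{Ear sieves for\\parameterized survivable networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that designing a smallest network that keeps $k$ given terminals
connected after any single failure is fixed-parameter tractable in $k$.
A minimum 2-vertex-connected or 2-edge-connected subgraph containing the
terminals is found by a randomized algorithm in time $4^kn^{O(1)}$ and
polynomial space; the best previous bound was $n^{O(k)}$. With arbitrary
pairwise demands in $\{0,1,2\}$ the time is $6^kn^{O(1)}$. Integer edge
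weights up to $W$ cost a further factor of about $W$. We also give a
deterministic $6^kn^{O(1)}$ algorithm for strongly connected Steiner
subgraphs of bidirected graphs with arbitrary weights, which confirms a
conjecture of Chitnis, Feldmann, and Manurangsi.

The main tool is the cancellation of labeled walks by reversal, due to
Bj\"orklund, Husfeldt, Kaski, and Koivisto, which we extend from single
walks to ear decompositions.
\end{abstract}

\maketitle

\section{Introduction}

A cheapest network that connects $k$ terminals in an $n$-vertex graph is a
Steiner tree. Since the work of Dreyfus and Wagner in 1971 \cite{DW} it has
been known that such a tree can be found in time exponential only in $k$.
A tree, however, falls apart when one of its links fails. Survivable network
design asks for several disjoint routes between the terminals. The case of
two routes, which protects against one failure, has received particular
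attention in telecommunications; see \cite{BK}.

For two routes no analogue of the Dreyfus--Wagner theorem has been known.
A solution has $O(k)$ branching vertices in unknown places, joined by paths
of unbounded length that have to avoid each other. Dynamic programming can
locate branching vertices but does not keep paths apart. Algebraic methods
keep paths apart, but have been applied only after all branching vertices
are guessed. We do both within one generating function and obtain running
times that are single-exponential in $k$.

\medskip
Throughout, $O^*$ suppresses factors polynomial in the length of the input.
Unless stated otherwise, edge weights are integers between $0$ and $W\geq 1$,
and parallel edges are allowed. Our randomized algorithms compute a number
that is never below the optimum and equals it with probability at least
$2/3$. Repetition makes the error as small as desired. An optimal subgraph
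is then obtained by going through the edges and deleting each one whose
removal leaves the optimum unchanged.

\subsection{Two-connected Steiner subgraphs}

Let $G$ be an undirected edge-weighted graph and let $T$ be a set of
$k\geq 2$ vertices, the \emph{terminals}. The \emph{2-vertex-connected
Steiner subgraph problem} asks for a 2-vertex-connected subgraph of minimum
weight that contains $T$. (A pair of parallel edges counts as a cycle, and
as 2-vertex-connected.) The \emph{2-edge-connected} problem is defined in
the same way.

\begin{Thm}\label{thm:uniform}
A randomized algorithm solves the 2-vertex-connected and the
2-edge-connected Steiner subgraph problems in time $O^*(4^kW)$ and space
$O^*(W)$.
\end{Thm}

We prove this in \S\ref{sec:uniform}. For arbitrary nonnegative weights,
rounding turns it into a $(1+\epsilon)$-approximation in time
$O^*(4^k/\epsilon)$; see \S\ref{sec:rounding}.

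\subsubsection*{Previous work}
Both problems are NP-hard, as the case $T=V(G)$ includes the Hamiltonian
cycle problem. For $k=2$ they are minimum-cost flow problems. Feldmann,
Mukherjee, and van Leeuwen \cite{FML} proved fixed-parameter tractability
in the number $\ell$ of edges of the solution, a parameter that can be of
order $n$ already for two terminals. They left the parameter $k$ open; at
that point not even a polynomial algorithm for constant $k$ was known.
Bansal, Cheriyan, Grout, and Ibrahimpur \cite{BCGI} found a randomized one
for unit weights, together with an approximation scheme for general weights.
It enumerates the up to $2k-4$ branching vertices of the solution and then
calls the $O^*(2^k)$ algorithm of Bj\"orklund, Husfeldt, and Taslaman
\cite{BHT} for a shortest cycle through $k$ specified vertices. To our
knowledge, no algorithm with running time $f(k)n^{O(1)}$ was known for any
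function $f$. Table~1 lists the bounds, with `r' for randomized.

\begin{table}[htb]
\small
\begin{tabular}{lcl}\toprule
\multicolumn{3}{l}{Table 1. Two-connected Steiner subgraphs, unit weights}\\\midrule
$2^{O(\ell\log\ell)}n^{O(1)}$ & & $\ell$ edges in the solution, Feldmann \emph{et al.} \cite{FML}\\
$n^{O(k)}$ & r & Bansal \emph{et al.} \cite{BCGI}\\
$4^kn^{O(1)}$ & r & Theorem~\ref{thm:uniform}\\\bottomrule
\end{tabular}
\end{table}

The recent parameterized algorithms for connectivity augmentation
\cite{KK,KT} address a different setting, in which all vertices are
terminals and the parameter is the number of links added.

\subsection{Pairwise demands}

In the \emph{survivable network design problem} we are also given a demand
$r(s,t)$ for each pair of terminals, and a set $S$ of vertices that never
fail. We seek a subgraph of minimum weight in which every pair $s,t$ is
joined by $r(s,t)$ edge-disjoint paths, no two of which share an inner
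vertex outside $S$. The choices $S=V(G)$, $S=T$, and $S=\emptyset$ give the
edge-, element-, and vertex-connectivity versions.

\begin{Thm}\label{thm:general}
A randomized algorithm solves the survivable network design problem with
demands in $\{0,1,2\}$, for any set $S$, in time $O^*(6^kW)$.
\end{Thm}

We prove this in \S\ref{sec:general}.

\subsubsection*{Previous work}
Demands in $\{0,1\}$ give the Steiner forest problem, which is solvable in
time $2^{O(k)}n^{O(1)}$ by means of \cite{DW}. With demands up to $2$, all
three versions have polynomial-time 2-approximations \cite{Jain,FJW} and
are fixed-parameter tractable in $\ell$ \cite{FML}.

Several generalizations are hard. With unbounded demands the vertex version
is W[1]-hard even for three terminals, and in directed graphs single-source
demands of $2$ give a W[1]-hard problem, in both cases with parameter $\ell$
\cite{FML}. We add one more boundary. The $n^{O(k)}$ bound of \cite{BCGI}
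extends to the \emph{flexible Steiner tree problem}, where each edge is
\emph{safe} or \emph{unsafe} and one seeks a cheapest connected subgraph
that contains $T$ and has no unsafe bridge. Vertices that never fail are
harmless by Theorem~\ref{thm:general}, but edges that never fail are not.

\begin{Prop}\label{prop:flexible}
The flexible Steiner tree problem with unit weights is W[1]-hard
parameterized by the number of terminals.
\end{Prop}

The reduction is given in \S\ref{sec:flexible}.

\subsection{Bidirected graphs}

A weighted digraph is \emph{bidirected} if the reverse of each arc is
present and has the same weight. The \emph{strongly connected Steiner
subgraph problem} asks for a strongly connected subdigraph of minimum weight
that contains $k$ given terminals.

\begin{Thm}\label{thm:bidirected}
A deterministic algorithm solves the strongly connected Steiner subgraph
problem on bidirected graphs with arbitrary nonnegative weights in time
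$O^*(6^k)$.
\end{Thm}

We prove this in \S\ref{sec:bidirected}.

\subsubsection*{Previous work}
On general digraphs the problem is solvable in time $n^{O(k)}$ \cite{FR}
and is W[1]-hard \cite{GNS}. For bidirected graphs, Chitnis, Feldmann, and
Manurangsi \cite{CFM} gave a $4^{k^2+O(k)}n^{O(1)}$ algorithm and
conjectured that single-exponential time suffices.

\subsection{Methods}

We start from the $k$-path sieve of Bj\"orklund, Husfeldt, Kaski, and
Koivisto \cite{Narrow}, which builds on work of Koutis \cite{Koutis} and
Williams \cite{Williams}. That sieve sums over walks in characteristic $2$.
Only some positions of a walk carry labels, and only labels cost
exponential time. Repetitions elsewhere cancel because a closed subwalk can
be reversed. Such cancellations are known to handle paths of unbounded
length through a few specified elements \cite{BHT,Wahlstrom}.

We apply the reversal to all ears of an ear decomposition at once. That
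each ear can be taken to contain a terminal of its own is observed in
\cite{BCGI}. Our new step is to attach ears by a differential operator. This
sums over all places of attachment, so nothing has to be guessed, and it
carries cancellations in one ear over to all later ones. In characteristic
$2$ a derivative sees only variables of odd degree, an effect akin to the
odd sieving of Eiben, Koana, and Wahlstr\"om \cite{EKW}; here it disposes of
the palindromic walks that reversal cannot pair up. The inclusion--exclusion
over tree-shaped walks is in the spirit of Nederlof's Steiner tree algorithm
\cite{Nederlof}, and the recurrences in \S\ref{sec:general} and
\S\ref{sec:bidirected} are patterned on \cite{DW}.
Theorem~\ref{thm:bidirected} uses the same ears but needs no cancellation.

The argument is specific to cuts of size one. We do not settle the
parameterized complexity for demands of $3$ or more. Nor do we know whether
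Theorems~\ref{thm:uniform} and~\ref{thm:general} can be made deterministic,
or polynomial in $\log W$.

\section{An Ear Sieve for Two-Connected Steiner Subgraphs}
\label{sec:uniform}

Our goal here is Theorem~\ref{thm:uniform}.

\subsection{Overview}

Fix any order $t_1,\ldots,t_k$ of the terminals. A minimal solution can be
grown from one of its edges in $k$ steps. In step $i$, either $t_i$ is
already present, or we add an ear made of two paths that lead from $t_i$ to
the part built so far. We call these paths the \emph{arms} of $t_i$.

We relax arms to walks and sum a monomial over all ways to carry out the
steps. Walks may overlap, so many terms describe graphs in which a cut
vertex separates the terminals. Suppose that both arms of $t$ cross such a
vertex $\gamma$ on their way to $u$ and $u'$. Then the ears
\[
u\cdots\gamma\,v\,t\,v'\,\gamma\cdots u'
\qquad\text{and}\qquad
u\cdots\gamma\,v'\,t\,v\,\gamma\cdots u'
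\]
differ by the reversal of a closed subwalk. They receive the same monomial
and cancel in characteristic $2$. Not every overlap cancels, and this is not
needed. It is enough that each surviving monomial \emph{contains} a solution.

The proof has three parts. Every minimal solution survives
(\S\ref{sec:ident}). Every survivor contains a solution (\S\ref{sec:cancel}).
Finally, the sum can be evaluated by a sieve with one label per arm, that
is, with $2k$ labels however long the arms are (\S\ref{sec:sieve}).

\subsection{Preliminaries on blocks}
\label{sec:normal}

A graph is \emph{biconnected} if it is connected, has an edge, and has no
cut vertex. Thus a simple biconnected graph is a single edge or is
2-vertex-connected. A \emph{block} is a maximal biconnected subgraph. If $Q$
is a block of $G$, then each component of $G-E(Q)$ contains at most one
vertex of $Q$. A biconnected graph is \emph{minimal for} a vertex set $C$ if
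it contains $C$ and no proper biconnected subgraph does.

Call an instance of survivable network design \emph{normal} if the graph is
simple, no two terminals are adjacent, all weights are positive, and
$S=\emptyset$.

\begin{Lem}[Normalization]\label{lem:normal}
An instance with demands in $\{0,1,2\}$ reduces in polynomial time to a
normal instance with the same terminals and demands and with total weight
$O^*(W)$.
\end{Lem}

\begin{proof}
Replace each edge $e=uv$ by a path $u\,e_u\,e_v\,v$ with two new vertices.
For each $v\in S$ add a twin $v'$ adjacent to all the vertices $e_v$. Let
$m'$ be the number of edges of the resulting graph $G'$. Give each
\emph{middle edge} $e_ue_v$ the weight $(m'+1)w(e)+1$, and all other edges
the weight $1$.

Given a solution in $G$, take its middle edges and all non-middle edges.
This is a solution in $G'$, since of two paths that share an inner vertex
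$v\in S$, one can use $v'$. Conversely, a path between terminals in $G'$
projects, through its middle edges, to a trail in $G$. If the trail visits a
vertex $v\notin S$ other than its ends, then the path contains $v$. So two
internally disjoint paths in $G'$ project to edge-disjoint trails that meet
only in $S$ and at their ends, and these trails contain the required paths.
Hence $\OPT(G)=\lfloor\OPT(G')/(m'+1)\rfloor$.
\end{proof}

The problems of Theorem~\ref{thm:uniform} are the cases $S=\emptyset$ and
$S=V(G)$ with all demands equal to $2$. For the edge version this holds
because being joined by two edge-disjoint paths is transitive. For the
vertex version, note that the blocks containing a given terminal span a
subtree of the block--cut tree. Pairwise intersecting subtrees have a common
node, so terminals that pairwise share a block all lie in one block.

It therefore suffices to find, in a normal instance $G=(V,E)$, the least
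weight $\OPT$ of a biconnected subgraph containing $T$. We write $N$ for the
total weight of $G$. The constructions and lemmas of
\S\S\ref{sec:walks}--\ref{sec:sieve} apply to any simple graph and any list
$T=\{t_1,\ldots,t_k\}$ of distinct vertices.

\subsection{Walks and arms}
\label{sec:walks}

Introduce an indeterminate $x_e$ for each edge $e$. We work with formal
power series in the $x_e$ whose coefficients are polynomials over $\F_2$ in
further, \emph{auxiliary} indeterminates, denoted by $a,b,c,d,y$ with
subscripts. Write $\partial_e$ for $\partial/\partial x_e$, write
$x^\mu=\prod_ex_e^{\mu_e}$, and write $x^Q=\prod_{e\in E(Q)}x_e$ for a
subgraph $Q$. The operator $x_e\partial_e$ keeps the monomials in which
$x_e$ has odd degree and deletes the others.

The monomial of a walk is the product of its edge variables, with
multiplicity. For $t,u,v\in V$, let $M^t_{uv}$ be the sum of the monomials
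of all walks from $u$ to $v$ that avoid $t$. Then $M^t$ is symmetric, its
row and column $t$ vanish, and on $V\setminus\{t\}$ it equals
$(I-X^t)^{-1}$, where $X^t$ is the adjacency matrix of $G-t$ with entries
$x_e$. Differentiating the inverse gives, for every edge $f=pq$,
\begin{equation}\label{eq:dM}
\partial_fM^t_{uv}=M^t_{up}M^t_{qv}+M^t_{uq}M^t_{pv}\,.
\end{equation}
(Both sides are zero if $t\in\{u,v,p,q\}$.)

An \emph{arm} of $t$ is a walk that leaves $t$ and never returns to it. The
first and second arms that end at $u$ are generated by
\[
\alpha_t(u)=\sum_{tv\in E}a_{t,v}\,x_{tv}M^t_{vu}\,,\qquad
\beta_t(u)=\sum_{tv\in E}b_{t,v}\,x_{tv}M^t_{vu}\,,
\]
and the ears through $t$ with ends $u$ and $u'$ by
\[
K_t(u,u')=\alpha_t(u)\beta_t(u')+\alpha_t(u')\beta_t(u)\,.
\]

\subsection{The ear operator}

An arm is attached by selecting an edge that is already present and one of
its ends. For a terminal $t$ and an edge $e=uu'$, put
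\begin{align*}
\alpha_{t,e}&=c_{t,e,u}\,\alpha_t(u)+c_{t,e,u'}\,\alpha_t(u')\,,\\
\beta_{t,e}&=c_{t,e,u}\,\beta_t(u)+c_{t,e,u'}\,\beta_t(u')\,,\\
\chi_{t,e}&=\begin{cases}
d_{t,e}&\text{if $t\in e$,}\\
d_{t,e}\,K_t(u,u')&\text{if $t\notin e$.}
\end{cases}
\end{align*}
The \emph{ear operator} of $t$ maps a power series $F$ to
\begin{equation}\label{eq:operator}
D_tF=\sum_{e\neq e'}\alpha_{t,e}\,\beta_{t,e'}\,x_ex_{e'}\,
\partial_e\partial_{e'}F+\sum_e\chi_{t,e}\,x_e\,\partial_eF\,,
\end{equation}
where the first sum is over ordered pairs of edges. That sum attaches the
two arms to different edges. The second sum either finds $t$ already
present or attaches both arms to one edge. The pairs $(e,e')$ and $(e',e)$
select the same derivative, and their combined coefficient is
\begin{equation}\label{eq:pair}
\alpha_{t,e}\beta_{t,e'}+\alpha_{t,e'}\beta_{t,e}
=\sum_{u\in e}\sum_{u'\in e'}c_{t,e,u}\,c_{t,e',u'}\,K_t(u,u')\,.
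\end{equation}

For a starting edge $g\in E$ let
\[
Z^g_0=x_g\,,\qquad Z^g_i=D_{t_i}Z^g_{i-1}\quad(i=1,\ldots,k)\,.
\]
Our generating function is $Z_T=\sum_{g\in E}y_gZ^g_k$.

\subsection{Identifiability}
\label{sec:ident}

\begin{Lem}[Identifiability]\label{lem:ident}
If a biconnected subgraph $Q$ of $G$ is minimal for $T$, then $x^Q$ has a
nonzero coefficient in $Z_T$.
\end{Lem}

\begin{proof}
Let $Q_0$ consist of any one edge $g$ of $Q$. We define biconnected
subgraphs $Q_1\subseteq\cdots\subseteq Q_k$ of $Q$ and auxiliary monomials
$\nu_1,\ldots,\nu_k$. Write $t=t_i$.

If $t\in V(Q_{i-1})$, let $Q_i=Q_{i-1}$ and $\nu_i=d_{t,e}$ for some edge
$e$ of $Q_{i-1}$ at $t$.

Otherwise $Q$ has at least three vertices and is 2-vertex-connected. By the
fan form of Menger's theorem, $Q$ contains paths $P$ and $P'$ from $t$ to
distinct vertices $u$ and $u'$ of $Q_{i-1}$ that share only $t$ and have no
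other vertex in $Q_{i-1}$. Let $tv$ and $tv'$ be their first edges, and let
$Q_i=Q_{i-1}\cup P\cup P'$. If $Q_{i-1}=Q_0$, so that $g=uu'$, put
\[
\nu_i=a_{t,v}\,b_{t,v'}\,d_{t,g}\,,\qquad\theta=x_g\partial_g\,.
\]
If not, $Q_{i-1}$ has minimum degree at least $2$. Choose distinct edges
$e\ni u$ and $e'\ni u'$ of $Q_{i-1}$, and put
\[
\nu_i=a_{t,v}\,b_{t,v'}\,c_{t,e,u}\,c_{t,e',u'}\,,\qquad
\theta=x_ex_{e'}\partial_e\partial_{e'}\,.
\]
Since $Q_k$ contains $T$, minimality gives $Q_k=Q$.

Let $Y_i$ be the coefficient of $\nu_1\cdots\nu_i$ in $Z^g_i$, a power
series in the edge variables over $\F_2$. We claim that $x^{Q_i}$ occurs in
$Y_i$ and that no proper divisor of it does. For $i=k$ this proves the
lemma, and for $i=0$ it is clear.

All auxiliary indeterminates of $D_t$ have first subscript $t$, and none of
them occurs in $Z^g_{i-1}$. So if $t\in V(Q_{i-1})$, then
$Y_i=x_e\partial_eY_{i-1}$ and the claim is inherited. Otherwise,
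by \eqref{eq:operator} and \eqref{eq:pair},
\[
Y_i=x_{tv}x_{tv'}\bigl(M^t_{vu}M^t_{v'u'}+M^t_{vu'}M^t_{v'u}\bigr)\cdot
\theta Y_{i-1}\,.
\]
Here $\theta$ only deletes monomials, and it keeps $x^{Q_{i-1}}$. Expand the
product and consider a term that divides $x^{Q_i}$. It consists of two
edge-disjoint trails in $Q_i$, which begin with $tv$ and $tv'$ and end in
$\{u,u'\}$, and a monomial of $Y_{i-1}$ on the remaining edges. The inner
vertices of $P$ and $P'$ have degree $2$ in $Q_i$ and lie outside $Q_{i-1}$.
Hence the trails begin with all of $P$ and all of $P'$. The monomial of
$Y_{i-1}$ then divides $x^{Q_{i-1}}$, and by induction equals it. This leaves
no further edge for the trails, so they are exactly $P$ and $P'$. Thus
exactly one term divides $x^{Q_i}$, and that term is $x^{Q_i}$.
\end{proof}

\subsection{Ears across a cut vertex cancel}
\label{sec:cancel}

Part (a) of the next lemma says that nothing is ever attached outside the
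block of the starting edge. It is what lets the cancellation pass from one
ear to the next.

\begin{Lem}[Cancellation]\label{lem:cancel}
Let $Q$ be the block of $G$ that contains $g$. For $i=0,1,\ldots,k$,
\begin{itemize}
\item[(a)] $\partial_fZ^g_i=0$ for every edge $f\notin E(Q)$; and
\item[(b)] $Z^g_i=0$ unless $t_1,\ldots,t_i\in V(Q)$.
\end{itemize}
\end{Lem}

\begin{proof}
For $p\in V$ let $\gamma(p)$ be the vertex of $Q$ in the component of
$G-E(Q)$ that contains $p$. Where there is none, let $\gamma(p)$ be one
fixed vertex of $Q$. The two ends of an edge outside $Q$ have the same value
of $\gamma$.

Both claims hold for $i=0$. Assume them for $i-1$ and write $t=t_i$. Every
walk from $p$ to a vertex $u$ of $Q$ visits $\gamma(p)$. Cutting it at the
first visit gives
\begin{equation}\label{eq:gate}
M^t_{pu}=L_p\,M^t_{\gamma(p)u}\qquad\text{for all $u\in V(Q)$,}
\end{equation}
where $L_p$ is the possibly empty sum over the walks from $p$ to $\gamma(p)$
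that avoid $t$ and visit $\gamma(p)$ only at the end.

Partial derivatives commute. So by (a) for $i-1$, only edges $e,e'$ of $Q$
contribute to \eqref{eq:operator} when $F=Z^g_{i-1}$. We distinguish two
cases.

Suppose that $t\notin V(Q)$. Then no edge at $t$ is in $Q$, so
$\gamma(v)=\gamma(t)$ for all neighbors $v$ of $t$. By \eqref{eq:gate} there
are series $\bar\alpha$ and $\bar\beta$ such that
$\alpha_t(u)=\bar\alpha M^t_{\gamma(t)u}$ and
$\beta_t(u)=\bar\beta M^t_{\gamma(t)u}$ for all $u\in V(Q)$. Therefore
\[
K_t(u,u')=2\,\bar\alpha\bar\beta\,M^t_{\gamma(t)u}M^t_{\gamma(t)u'}=0
\qquad\text{for all $u,u'\in V(Q)$.}
\]
The factor $2$ counts the two directions of the closed subwalk through $t$.
By \eqref{eq:pair} and the definition of $\chi_{t,e}$ we get $Z^g_i=0$, and
both claims follow.

Suppose that $t\in V(Q)$. Then (b) is inherited. For (a), let $f=pq$ be an
edge outside $Q$ and let $\gamma=\gamma(p)=\gamma(q)$. By \eqref{eq:dM},
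\eqref{eq:gate}, and the symmetry of $M^t$,
\[
\partial_fM^t_{vu}=2\,L_pL_q\,M^t_{v\gamma}M^t_{\gamma u}=0
\qquad\text{for all $u,v\in V(Q)$.}
\]
This time the factor $2$ counts the two directions of a closed subwalk
through $f$. Now let $u\in V(Q)$. If an edge $tv$ is outside $Q$, then
$\gamma(v)=t$, and $M^t_{vu}=0$ by \eqref{eq:gate}. So only edges $tv$ of $Q$
contribute to $\alpha_t(u)$ and $\beta_t(u)$, and $\partial_f$ annihilates
both series. Hence $\partial_f$ annihilates $x_e$, $\alpha_{t,e}$,
$\beta_{t,e}$, and $\chi_{t,e}$ for all $e\in E(Q)$. It also annihilates all
derivatives of $Z^g_{i-1}$. The product rule gives $\partial_fZ^g_i=0$.
\end{proof}

Applied to subgraphs of $G$, the lemma describes each monomial of $Z_T$.

\begin{Lem}[Support]\label{lem:support}
If $x^\mu$ has a nonzero coefficient in $Z_T$, then there is a biconnected
subgraph $Q$ containing $T$ such that $\mu_e\geq 1$ for all $e\in E(Q)$ and
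$\mu_f$ is even for all $f\notin E(Q)$.
\end{Lem}

\begin{proof}
Choose $g$ such that $x^\mu$ occurs in $Z^g_k$, and let
$H=(V,\{e:\mu_e\geq 1\})$. Set $x_f=0$ for all $f\notin E(H)$. This ring
homomorphism fixes $x^\mu$, commutes with every $x_e\partial_e$, and turns
the walk sums of $G$ into those of $H$. So it turns the ear operators of $G$
into those of $H$. If $g$ were not in $H$, it would send $Z^g_0$, and hence
$Z^g_k$, to zero. Thus $g\in E(H)$, and $x^\mu$ occurs in the series $Z^g_k$
of the graph $H$. Let $Q$ be the block of $H$ containing $g$. By
Lemma~\ref{lem:cancel}(b) it contains $T$, and by Lemma~\ref{lem:cancel}(a)
the other edges of $H$ have even exponents.
\end{proof}

\subsection{Sieving for the arms}
\label{sec:sieve}

Expanding the operators directly would take time $n^{\Omega(k)}$. We use
substitutions instead. Let
$\Lambda=\{\lambda_1,\lambda_1',\ldots,\lambda_k,\lambda_k'\}$ be a set of
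$2k$ new indeterminates, the \emph{labels}. Define the vector $\sigma_i(x)$
by
\[
\sigma_i(x)_e=x_e\bigl(1+\lambda_i\alpha_{t_i,e}+\lambda_i'\beta_{t_i,e}
+\lambda_i\lambda_i'\chi_{t_i,e}\bigr)\,.
\]
Its entry $e$ is a multiple of $x_e$, so it may be substituted into a power
series. Put $\Psi_0(x)=\sum_gy_gx_g$ and $\Psi_i(x)=\Psi_{i-1}(\sigma_i(x))$.
For $J\subseteq\Lambda$, obtain $\Psi[J]$ from $\Psi_k$ by setting the
labels in $J$ to $0$ and all other labels to one indeterminate $\eta$.

\begin{Lem}[Sieve]\label{lem:sieve}
$Z_T$ is the coefficient of $\eta^{2k}$ in $\sum_{J\subseteq\Lambda}\Psi[J]$.
\end{Lem}

\begin{proof}
With $t=t_i$, the coefficient of $\lambda_i\lambda_i'$ in $\sigma_i(x)^\mu$ is
\[
x^\mu\Bigl(\sum_{e\neq e'}\mu_e\mu_{e'}\alpha_{t,e}\beta_{t,e'}
+\sum_e\mu_e\chi_{t,e}
+\sum_e\mu_e(\mu_e-1)\alpha_{t,e}\beta_{t,e}\Bigr)\,.
\]
Since $\mu_e(\mu_e-1)$ is even, this equals $D_tx^\mu$. The substitution
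$\sigma_i$ involves no labels other than $\lambda_i$ and $\lambda_i'$, and
these do not occur in $\Psi_{i-1}$. By linearity and induction, the
coefficient of $\lambda_1\lambda_1'\cdots\lambda_i\lambda_i'$ in $\Psi_i$ is
$\sum_gy_gZ^g_i$.

A term of $\Psi_k$ that misses exactly $j$ labels survives for $2^j$ sets
$J$, so it cancels unless $j=0$. If it contains all $2k$ labels and has
degree $2k$ in them, it contains each exactly once.
\end{proof}

\subsection{The algorithm}
\label{sec:algorithm}

We use the standard test for a nonzero polynomial.

\begin{Lem}[\cite{DL,Schwartz}]\label{lem:sz}
A nonzero polynomial of total degree at most $\Delta$ over a finite field
$\F$ vanishes at a uniformly random point with probability at most
$\Delta/|\F|$.
\end{Lem}

Substitute $x_e=\xi_ez^{w(e)}$ in $Z_T$, with new indeterminates $\xi_e$ and
$z$. Weights are positive, so for $j\leq N$ the coefficient of $z^j$ is a
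polynomial in the $\xi_e$ and the auxiliary indeterminates, of degree at
most $\Delta=N+4k+1$. By Lemma~\ref{lem:support} it is zero for $j<\OPT$. An
optimal subgraph is minimal for $T$, so by Lemma~\ref{lem:ident} it is
nonzero for $j=\OPT$.

Take a field $\F$ of characteristic $2$ with $3\Delta\leq|\F|<6\Delta$, and
give the $\xi_e$ and the auxiliary indeterminates independent uniform values
in $\F$. We compute $Z_T$ modulo $z^{N+1}$ and report the least exponent of
$z$ with a nonzero coefficient, or $\infty$ if there is none. The answer is
never below $\OPT$, and by Lemma~\ref{lem:sz} it equals $\OPT$ with
probability at least $2/3$.

By Lemma~\ref{lem:sieve} it suffices to evaluate $\Psi[J]$, for one set $J$
at a time, in the ring
\[
R=\F[z,\eta]/(z^{N+1},\eta^{2k+1})\,.
\]
We process the terminals in reverse order:
\begin{equation}\label{eq:evaluate}
x^{(k)}_e=\xi_ez^{w(e)}\,,\qquad
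x^{(i-1)}=\sigma_i\bigl(x^{(i)}\bigr)\,,\qquad
\Psi[J]=\sum_gy_gx^{(0)}_g\,.
\end{equation}
Step $i$ needs the matrix $M^{t_i}$ at the point $x^{(i)}$. All entries of
$x^{(i)}$ are multiples of $z$, so $I-X^{t_i}$ is the identity modulo $z$,
and Gaussian elimination inverts it. Each pivot has the form $1+\rho$ with
$\rho$ a multiple of $z$, and its inverse is
$\prod_{0\leq j\leq\log_2N}(1+\rho^{2^j})$. Thus \eqref{eq:evaluate} takes
polynomially many additions and multiplications in $R$. With fast polynomial
multiplication \cite{CK}, each takes time and space $O^*(N)=O^*(W)$. There
are $4^k$ sets $J$, and Theorem~\ref{thm:uniform} follows.

\subsection{Large weights}
\label{sec:rounding}

The usual rounding handles arbitrary nonnegative weights approximately. Let
$0<\epsilon\leq 1$ and let the input graph have $m$ edges. First check
whether the edges of weight zero contain a solution. If not, try each
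positive edge weight $w^*$ as the largest weight in an optimal solution.
Delete the heavier edges, replace $w(e)$ by
$\lceil mw(e)/(\epsilon w^*)\rceil$, and solve the new instance, for which
$W\leq\lceil m/\epsilon\rceil$. For the right $w^*$, the solution found has
original weight at most $\OPT+\epsilon w^*\leq(1+\epsilon)\OPT$. The total
time is $O^*(4^k/\epsilon)$. In the setting of Theorem~\ref{thm:general} the
same argument gives $O^*(6^k/\epsilon)$.

\section{A Block Sieve for Pairwise Demands}
\label{sec:general}

We now prove Theorem~\ref{thm:general} and Proposition~\ref{prop:flexible}.
For the theorem we may assume, by Lemma~\ref{lem:normal}, a normal instance
of total weight $N=O^*(W)$. A solution may now have many blocks. We treat
its block structure by dynamic programming, and use the sieve to find one
block together with the places where the rest hangs from it.

\subsection{States and assemblies}

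A pair of terminals is \emph{critical} if its demand is $2$. A subgraph
\emph{serves} a critical pair if it has a cycle through both terminals.

A \emph{state} is a pair $(B,v)$ with $B\subseteq T$ and $v\in V\setminus B$
such that every critical pair that meets $B$ is contained in $B\cup\{v\}$.
Let $\opt(B,v)$ be the least weight of a connected subgraph that contains
$B\cup\{v\}$ and serves all critical pairs that meet $B$. Put
$\opt(B,v)=\infty$ if there is no such subgraph or $(B,v)$ is not a state.
In particular $\opt(\emptyset,v)=0$.

For $C\subseteq V$ and $P\subseteq T\setminus C$, an \emph{assembly} for
$(C,P)$ consists of a biconnected subgraph $Q$ containing $C$, a partition of
$P$ into nonempty sets $B_1,\ldots,B_s$ with $s\geq 0$, and vertices
$u_1,\ldots,u_s\in V(Q)$. Its \emph{cost} is
\[
w(Q)+\sum_{j=1}^s\opt(B_j,u_j)\,.
\]
The assembly is \emph{lean} if $Q$ is minimal for $C$ and the $u_j$ are
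distinct.

\begin{Lem}[Decomposition]\label{lem:decompose}
Let $(B,v)$ be a state with $B\neq\emptyset$. Then $\opt(B,v)$ is at most
each of the following numbers:
\begin{itemize}
\item[(i)] $w(vu)+\opt(B',u)+\opt(B\setminus B',v)$, where $vu\in E$ and
$\emptyset\neq B'\subseteq B$;
\item[(ii)] the cost of an assembly for $(A\cup\{v\},B\setminus A)$, where
$\emptyset\neq A\subseteq B$.
\end{itemize}
If $\opt(B,v)$ is finite, it equals a number of type (i) or the cost of a
lean assembly of type (ii).
\end{Lem}

\begin{proof}
Each finite number in the list is the total weight of some subgraphs whose
union is connected and contains $B\cup\{v\}$. A critical pair that meets
$B'$, $B\setminus B'$, or some $B_j$ is served by the subgraph for that set.
Any other critical pair that meets $B$ arises in type (ii) and lies in
$A\cup\{v\}$. Its terminals are nonadjacent vertices of the biconnected
graph $Q$, so $Q$ serves it. This proves the upper bounds.

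Let $H$ attain $\opt(B,v)$ and let $Q$ be a block of $H$ containing $v$. For
$u\in V(Q)$ let $H_u$ be the component of $H-E(Q)$ containing $u$. The set
$B$ is the disjoint union of $A=B\cap V(Q)$ and the sets
$B_u=(B\cap V(H_u))\setminus\{u\}$. A critical pair that meets $B_u$ lies on
a cycle of $H$ through a vertex of $H_u-u$. That cycle stays in $H_u$, so the
pair is contained in $(B\cup\{v\})\cap V(H_u)\subseteq B_u\cup\{u\}$. Hence
$(B_u,u)$ is a state, $H_u$ is feasible for it, and
\begin{equation}\label{eq:decompose}
\opt(B,v)=w(H)\geq w(Q)+\sum_{u\in V(Q)}\opt(B_u,u)\,.
\end{equation}
Every other critical pair that meets $B$ meets $A$ and lies in $A\cup\{v\}$.

If $A=\emptyset$, there is no such pair. Then $Q$ has no cycle, because an
edge of that cycle could be deleted from $H$. So $Q$ is a single edge $vu$.
Also $B_u\neq\emptyset$, since otherwise $H_v$ would be feasible and cheaper
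than $H$. The right-hand side of \eqref{eq:decompose} is thus of type (i).

If $A\neq\emptyset$, suppose that a proper biconnected subgraph $Q'$ of $Q$
contains $A\cup\{v\}$, and pick $e\in E(Q)\setminus E(Q')$. As $Q$ has at
least two edges, $e$ lies on a cycle, so $H-e$ is connected. It contains $Q'$
and every $H_u$, so it is feasible, a contradiction. Thus $Q$ is minimal for
$A\cup\{v\}$, and the right-hand side of \eqref{eq:decompose} is the cost of
a lean assembly.
\end{proof}

\subsection{Fingerprints of assemblies}

Fix $C\subseteq V$ and let $Z_C$ be the generating function of
\S\ref{sec:uniform} with $C$ in the role of $T$. For each $t\in T\setminus C$
take one further label $\delta_t$, subject to $\delta_t^2=0$, and write
$\delta^B=\prod_{t\in B}\delta_t$. For an edge $e$ and an end $u$ of $e$ let
\[
\Gamma_{e,u}=\sum_Bh_{B,e,u}\,z^{\opt(B,u)}\,\delta^B\,,
\]
where the $h_{B,e,u}$ are new indeterminates and $B$ ranges over the
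nonempty subsets of $T\setminus C$ with $\opt(B,u)<\infty$. Substitute
\begin{equation}\label{eq:pendant}
x_e=\xi_ez^{w(e)}\prod_{u\in e}(1+\Gamma_{e,u})
\end{equation}
in $Z_C$, and let $\Phi_{C,P}$ be the coefficient of $\delta^P$ in the
result. It depends only on the values $\opt(B,u)$ with $B\subseteq P$.

\begin{Lem}[Assemblies]\label{lem:assembly}
If $z^\omega$ has a nonzero coefficient in $\Phi_{C,P}$, then $(C,P)$ has an
assembly of cost at most $\omega$. If $(C,P)$ has a lean assembly of finite
cost $\omega$, then $z^\omega$ has a nonzero coefficient in $\Phi_{C,P}$.
\end{Lem}

\begin{proof}
In characteristic $2$ we have $(1+\Gamma_{e,u})^2=1$. So \eqref{eq:pendant}
turns a monomial $x^\mu$ of $Z_C$ into
\[
\xi^\mu\,z^{\sum_e\mu_ew(e)}\prod_{e:\ \mu_e\text{ odd}}\ \prod_{u\in e}
(1+\Gamma_{e,u})\,.
\]
Let $Q$ be the subgraph given by Lemma~\ref{lem:support}. Then
$w(Q)\leq\sum_e\mu_ew(e)$, and all edges in the product belong to $Q$. A term
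with $\delta^P$ selects a partition of $P$ and a vertex of $Q$ for each part.
This is an assembly whose cost is at most the exponent of $z$ in the term.

Given a lean assembly, choose an edge $e_j$ of $Q$ at each $u_j$. The pairs
$(e_j,u_j)$ are distinct. Hence the coefficient of
$z^\omega\xi^Q\prod_jh_{B_j,e_j,u_j}$ in $\Phi_{C,P}$ equals the coefficient
of $x^Q$ in $Z_C$, which is nonzero by Lemma~\ref{lem:ident}.
\end{proof}

\subsection{The algorithm}

In round $i=1,\ldots,k$ we compute $\opt(B,v)$ for all states with $|B|=i$.
We first collect candidate values.

For every $v\in V$ and every nonempty $A\subseteq T\setminus\{v\}$, put
$C=A\cup\{v\}$. Evaluate $Z_C$ under \eqref{eq:pendant}, modulo $z^{N+1}$,
at a fresh random point, keeping in $\Gamma_{e,u}$ only the sets of size
less than $i$. This evaluates $\Phi_{C,P}$ for all $P\subseteq T\setminus C$
with $|P|=i-|A|$ at once. If $(A\cup P,v)$ is a state, the least exponent of
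$z$ found in $\Phi_{C,P}$ is a candidate for it. The numbers of type (i)
with $B'\neq B$ use only earlier rounds and are also candidates.

It remains to account for type (i) with $B'=B$, that is, for the numbers
$w(vu)+\opt(B,u)$. For each $B$ this is a shortest path computation on the
vertices $v$ for which $(B,v)$ is a state, with the least candidates as
initial distances.

By the upper bounds in Lemma~\ref{lem:decompose} and the first part of
Lemma~\ref{lem:assembly}, no computed value is too small. This stays true if
earlier values are too large, since that only raises the exponents of $z$.
Suppose now that the earlier rounds are correct. For each state whose optimum
is attained by a lean assembly, Lemma~\ref{lem:assembly} supplies a nonzero
polynomial, the coefficient of $z^{\opt(B,v)}$, of degree at most
$\Delta=N+5k+5$. If none of these polynomials vanishes at its random point,
the round is correct, by Lemma~\ref{lem:decompose} and induction on
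$\opt(B,v)$. There are at most $2^kn$ states. By Lemma~\ref{lem:sz}, a field
of characteristic $2$ with at least $3\cdot 2^kn\Delta$ elements makes all
rounds correct with probability at least $2/3$. Its elements need only
$O(k+\log(nN))$ bits.

Each evaluation is done as in \S\ref{sec:algorithm}, with \eqref{eq:pendant}
as the starting point of \eqref{eq:evaluate} and with the labels $\delta_t$
adjoined to $R$. Multiplication in the larger ring is subset convolution,
which on a ground set of size $j$ takes $O(j^22^j)$ operations in $R$
\cite{Fourier}. Here $j\leq k-|A|$, and the sieve has $4^{|A|+1}$ terms. The
total time for the evaluations is therefore
\[
O^*\Bigl(W\sum_{A\subseteq T}4^{|A|}\,2^{k-|A|}\Bigr)=O^*(6^kW)\,.
\]
The numbers of type (i) take time $O^*(3^k)$.

Finally, the components of a solution partition $T$ without separating any
pair of positive demand. So the optimum is the minimum of
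$\sum_B\opt(B\setminus\{v_B\},v_B)$ over all such partitions of $T$ into
parts $B$, where $v_B$ is any member of $B$. Dynamic programming over subsets
finds this minimum in time $O^*(3^k)$. This proves Theorem~\ref{thm:general}.

\subsection{Edges that cannot fail}
\label{sec:flexible}

\begin{proof}[Proof of Proposition~\ref{prop:flexible}]
We reduce from the W[1]-hard problem of finding a clique of size
$\kappa\geq 4$ in a simple graph $G_0$. Let $\Pi$ be the graph whose nodes
are the pairs $(i,j)$ of distinct elements of $\{1,\ldots,\kappa\}$. It has a
\emph{cross edge} between $(i,j)$ and $(j,i)$, and for each $i$ a cycle
through the nodes with first entry $i$. Then $\Pi$ is cubic and
2-edge-connected, and it has $k=3\kappa(\kappa-1)/2$ edges.

Create a vertex $(p,u)$ for all $p\in V(\Pi)$ and $u\in V(G_0)$, and a
terminal for each edge $pp'$ of $\Pi$. A pair $(u,u')$ is \emph{allowed} for
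$pp'$ if $pp'$ is a cross edge and $uu'\in E(G_0)$, or if $pp'$ is a cycle
edge and $u=u'$. For each allowed pair create a \emph{selector} vertex. Join
it to $(p,u)$ and $(p',u')$ by unsafe edges, and to the terminal of $pp'$ by
a new path of $2k+1$ safe edges. The budget is $k(2k+3)$ edges.

Given a clique $u_1,\ldots,u_\kappa$, assign $u_i$ to each node $(i,j)$ and
take the corresponding selectors with their edges and paths. The unsafe edges
form a subdivision of $\Pi$, so this is a solution within the budget.

Conversely, a solution contains a whole safe path at each terminal, and the
budget allows no further whole path. The selector at the end of such a path
must be connected to the other terminals without an unsafe bridge, so both
its unsafe edges are present. This exhausts the budget. For each node $p$,
exactly three edges of the solution now end in $\{p\}\times V(G_0)$. No
vertex there has degree one, since its edge would be an unsafe bridge. So all
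three edges end at one vertex $(p,u_p)$. The cycle edges force $u_{(i,j)}$ to
depend only on $i$, and the cross edges force these $\kappa$ vertices to be
pairwise adjacent in $G_0$.
\end{proof}

\section{An Ear Recurrence for Bidirected Graphs}
\label{sec:bidirected}

It remains to prove Theorem~\ref{thm:bidirected}. Let $G$ be the underlying
undirected graph of the input, without loops. An edge may now be bought once
in each direction, so overlapping arms do no harm and we can minimize over
arms directly. The point is that the arms, cut apart at the terminals, form a
single tree.

\subsection{Admissible tree walks}

Give each terminal other than $t_1$ two identical labels. A multiset of
labels is then a vector $s\in\{0,1,2\}^{T\setminus\{t_1\}}$. Call $s$
\emph{open} if one of its entries equals $1$.

A \emph{tree walk} for $(s,v)$ is a rooted tree with a homomorphism to $G$
that maps the root to $v$, together with a placement of each label in $s$ on
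a node mapped to the terminal of that label. A node may carry two labels. The
weight of a tree walk is the total weight of the images of its edges, with
multiplicity. It is \emph{admissible} if the multiset of labels below each
tree edge is open. Let $F(s,v)$ be the least weight of an admissible tree
walk for $(s,v)$, and let $\mathbf 2=(2,\ldots,2)$.

\begin{Lem}[Tree walks]\label{lem:tree}
The least weight of a strongly connected subdigraph containing $T$ is
$F(\mathbf 2,t_1)$.
\end{Lem}

\begin{proof}
Take an admissible tree walk for $(\mathbf 2,t_1)$, and for each terminal
identify the nodes that carry its labels. The resulting connected multigraph
still maps homomorphically to $G$. By admissibility, every edge lies on the
tree path between two identified nodes, so no edge is a bridge. By Robbins's
theorem \cite{Robbins}, a connected bridgeless multigraph has a strongly
connected orientation. The image of that orientation is a strongly connected
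subdigraph that contains $T$ and weighs no more than the tree walk.

Conversely, take a strongly connected subdigraph containing $T$ and replace
each arc by an undirected edge of its own. This gives a 2-edge-connected
multigraph $H$ of the same weight. Start with a root mapped to $t_1$ and
process the other terminals $t$ in turn. Let $U$ be the set of vertices in
the image of the current tree. If $t\in U$, place both labels of $t$ on a
node mapped to $t$. Otherwise, by Menger's theorem, $H$ has two edge-disjoint
paths from $t$ to $U$, each meeting $U$ only in its last vertex. Attach a
fresh copy of each path to an old node mapped to that vertex, and place one
label of $t$ on each of the two new leaves.

Every new edge has exactly one label of $t$ below it, and later steps do not
change this. Every new edge of $H$ has an end outside $U$, so no edge of $H$
is used twice. The final tree walk is thus admissible and weighs no more than
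$H$.
\end{proof}

\subsection{The algorithm}

We have $F(0,v)=0$. For $s\neq 0$, the value $F(s,v)$ is the minimum of
\begin{itemize}
\item[(a)] $0$, if all labels in $s$ belong to the terminal $v$;
\item[(b)] $F(s',v)+F(s-s',v)$, for $0\leq s'\leq s$ with $s'\notin\{0,s\}$; and
\item[(c)] $w(vu)+F(s,u)$, for $vu\in E$, if $s$ is open.
\end{itemize}
Indeed, each finite expression is the weight of an admissible tree walk.
Conversely, consider an optimal one. If its root has no child, (a) applies.
If the root has one child and no label, (c) applies. Otherwise split off one
child with its subtree. Both parts carry labels, because open multisets are
nonempty, and so (b) applies.

We process the vectors $s$ in order of increasing sum. There are $6^{k-1}$
pairs $s'\leq s$. After (a) and (b) have been evaluated for an open vector
$s$, one run of Dijkstra's algorithm accounts for (c). The total time is
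$O^*(6^k)$, and weights are only added and compared. Together with
Lemma~\ref{lem:tree}, whose proof is constructive, this proves
Theorem~\ref{thm:bidirected}.

\begin{thebibliography}{99}

\bibitem{BCGI}
I.~Bansal, J.~Cheriyan, L.~Grout, and S.~Ibrahimpur,
Algorithms for 2-connected network design and flexible Steiner trees with a
constant number of terminals,
in \emph{Proc.\ APPROX/RANDOM 2023}, LIPIcs 275, article 14.
arXiv:2206.11807.

\bibitem{Fourier}
A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, and M.~Koivisto,
Fourier meets M\"obius: fast subset convolution,
in \emph{Proc.\ STOC 2007}, pages 67--74.

\bibitem{Narrow}
A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, and M.~Koivisto,
Narrow sieves for parameterized paths and packings,
\emph{J.\ Comput.\ Syst.\ Sci.} 87:119--139, 2017. Preprint, July 2010.

\bibitem{BHT}
A.~Bj\"orklund, T.~Husfeldt, and N.~Taslaman,
Shortest cycle through specified elements,
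in \emph{Proc.\ SODA 2012}, pages 1747--1753.

\bibitem{BK}
G.~Borradaile and P.~Klein,
The two-edge connectivity survivable-network design problem in planar graphs,
arXiv:1302.2184, 2013.

\bibitem{CK}
D.~G.~Cantor and E.~Kaltofen,
On fast multiplication of polynomials over arbitrary algebras,
\emph{Acta Inform.} 28:693--701, 1991.

\bibitem{CFM}
R.~Chitnis, A.~E.~Feldmann, and P.~Manurangsi,
Parameterized approximation algorithms for bidirected Steiner network problems,
\emph{ACM Trans.\ Algorithms} 17(2), 2021. arXiv:1707.06499.

\bibitem{DL}
R.~A.~DeMillo and R.~J.~Lipton,
A probabilistic remark on algebraic program testing,
\emph{Inform.\ Process.\ Lett.} 7:193--195, 1978.

\bibitem{DW}
S.~E.~Dreyfus and R.~A.~Wagner,
The Steiner problem in graphs,
\emph{Networks} 1:195--207, 1971.

\bibitem{EKW}
E.~Eiben, T.~Koana, and M.~Wahlstr\"om,
Determinantal sieving,
in \emph{Proc.\ SODA 2024}, pages 377--423.

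\bibitem{FR}
J.~Feldman and M.~Ruhl,
The directed Steiner network problem is tractable for a constant number of
terminals,
\emph{SIAM J.\ Comput.} 36(2):543--561, 2006.

\bibitem{FML}
A.~E.~Feldmann, A.~Mukherjee, and E.~J.~van Leeuwen,
The parameterized complexity of the survivable network design problem,
in \emph{Proc.\ SOSA 2022}. arXiv:2111.02295.

\bibitem{FJW}
L.~Fleischer, K.~Jain, and D.~P.~Williamson,
Iterative rounding 2-approximation algorithms for minimum-cost vertex
connectivity problems,
\emph{J.\ Comput.\ Syst.\ Sci.} 72(5):838--867, 2006.

\bibitem{GNS}
J.~Guo, R.~Niedermeier, and O.~Such\'y,
Parameterized complexity of arc-weighted directed Steiner problems,
\emph{SIAM J.\ Discrete Math.} 25(2):583--599, 2011.

\bibitem{Jain}
K.~Jain,
A factor 2 approximation algorithm for the generalized Steiner network problem,
\emph{Combinatorica} 21(1):39--60, 2001.

\bibitem{KK}
T.~Koana and S.~Kumabe,
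A single-exponential FPT algorithm for 2-vertex-connectivity augmentation,
arXiv:2608.03830, 2026.

\bibitem{KT}
T.~Korhonen and M.~Thorup,
Connectivity augmentation is fixed-parameter tractable,
arXiv:2605.11757, 2026.

\bibitem{Koutis}
I.~Koutis,
Faster algebraic algorithms for path and packing problems,
in \emph{Proc.\ ICALP 2008}, LNCS 5125, pages 575--586.

\bibitem{Nederlof}
J.~Nederlof,
Fast polynomial-space algorithms using inclusion-exclusion,
\emph{Algorithmica} 65(4):868--884, 2013.

\bibitem{Robbins}
H.~E.~Robbins,
A theorem on graphs, with an application to a problem of traffic control,
\emph{Amer.\ Math.\ Monthly} 46:281--283, 1939.

\bibitem{Schwartz}
J.~T.~Schwartz,
Fast probabilistic algorithms for verification of polynomial identities,
\emph{J.\ ACM} 27:701--717, 1980.

\bibitem{Wahlstrom}
M.~Wahlstr\"om,
Abusing the Tutte matrix: an algebraic instance compression for the
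$K$-set-cycle problem,
in \emph{Proc.\ STACS 2013}, LIPIcs 20, pages 341--352.

\bibitem{Williams}
R.~Williams,
Finding paths of length $k$ in $O^*(2^k)$ time,
\emph{Inform.\ Process.\ Lett.} 109(6):315--318, 2009.

\end{thebibliography}
\end{document}
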